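\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Norm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Kl\"uners' counterexample]{An elementary proof of Kl\"uners' counterexample to Malle's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kl\"uners showed that the number of sextic fields with Galois group $C_3\wr C_2$
and bounded discriminant exceeds Malle's prediction by a logarithmic factor.
We prove his theorem by counting pairs of Eisenstein integers, without class
field theory, zeta functions or any earlier result on the density of discriminants.
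\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k\subset\C$ and a transitive group $1\ne G\le S_n$. For an
extension $L/k$ of degree $n$, the notation $\Gal(L/k)=G$ means that, after a
suitable numbering, the Galois group of the normal closure acts as $G$ on the
$n$ embeddings of $L$ over $k$. Denote by $Z(k,G;x)$ the number of such fields
$L\subset\C$ whose relative discriminant $d_{L/k}$ has norm at most $x$.
Malle's prediction \cite{Ma1,Ma2} for the growth of this function involves two
invariants.

\begin{definition}
The index $\ind(g)$ of $g\in G$ is $n$ minus the number of its cycles, fixed
points included. Let $a(G)^{-1}$ be the smallest index of an element $g\ne1$.
The absolute Galois group of $k$ permutes the conjugacy classes of this index
through its action on character values, and $b(k,G)$ denotes the number of orbits.
\end{definition}

\begin{conjecture}[Malle]\label{con}
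We have $Z(k,G;x)\sim c\,x^{a(G)}(\log x)^{b(k,G)-1}$ as $x\to\infty$, for some
$c=c(k,G)>0$.
\end{conjecture}

This holds for abelian groups by a theorem of Wright \cite{Wr}, but not in general.

\begin{theorem}[Kl\"uners \cite{Kl}]\label{main}
Let $G=C_3\wr C_2\le S_6$. Then $a(G)=1/2$ and $b(\Q,G)=1$, but there is a
constant $c>0$ such that
$$Z(\Q,G;x)\ge c\,x^{1/2}\log x\quad\text{for all large }x.$$
This bound holds already for the fields containing $\Q(\zeta_3)$. In particular,
Conjecture~\ref{con} is false.
\end{theorem}

The proof in \cite{Kl} counts the cyclic cubic extensions of $\Q(\zeta_3)$ by
Wright's theorem, which rests on class field theory, analytic continuation of
Dirichlet series and a Tauberian theorem. It then discards the fields with group
$C_6$ or $S_3$ over $\Q$. The former are counted by Wright's theorem again, and
the latter are bounded using the Davenport--Heilbronn theorem \cite{DH} or a
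result of Ellenberg and Venkatesh \cite{EV}. More recently, Alberts, Lemke Oliver,
Wang and Wood \cite{ALWW} obtained an asymptotic formula for $Z(\Q,G;x)$ from a
general method involving Galois cohomology and bounds for torsion in class groups.

We use the same fields as Kl\"uners, but none of these counting theorems. We write
each field as $\Q(\zeta_3,\sqrt[3]{\alpha\beta^2})$ and read off its Galois group
and a discriminant bound from $\alpha$ and $\beta$. The only analytic input is the
number of lattice points in a disc, and the logarithm comes from a harmonic sum.

The ingredients are classical. The radicand $\alpha\beta^2$ and the basis used
below go back to Dedekind's work on pure cubic fields over $\Q$ \cite{De}.
Bhargava and Shnidman \cite[Remark~37]{BS} point out that counting those fields
amounts to counting squarefree coprime pairs under a hyperbola. Cohen, Diaz y Diaz
and Olivier \cite{CDO} count cyclic extensions of prime degree of any number field
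by Kummer theory and Dirichlet series. These are the closest precedents for our
argument. Since we only need a lower bound, we can skip the study of wild
ramification, and our sieve is the familiar argument that the squarefree integers
have lower density at least $1-\sum_p p^{-2}$.

\section{The counterexample}

From now on let
$$G=\langle(1\,2\,3),\ (4\,5\,6),\ (1\,4)(2\,5)(3\,6)\rangle=C_3\wr C_2.$$
An element which interchanges $\{1,2,3\}$ and $\{4,5,6\}$ has only cycles of even
length, so its index is at least $3$. Every other element $g\ne1$ is a $3$-cycle,
of index $2$, or a product of two disjoint $3$-cycles, of index $4$. The $3$-cycles
form two mutually inverse conjugacy classes. Complex conjugation interchanges
them, because $\overline{\chi(g)}=\chi(g^{-1})$ for every character $\chi$. Hence
$a(G)=1/2$ and $b(\Q,G)=1$.

Put $\zeta=\zeta_3$, $K=\Q(\zeta)$ and $\Norm(\alpha)=|\alpha|^2$ for $\alpha\in K$.
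Recall that $d_K=-3$ and that $R=\Z[\zeta]$ is a principal ideal domain with six units.

\begin{definition}
A \emph{pair} is an element $(\alpha,\beta)$ of $(R\setminus\{0\})^2$, and its
\emph{norm} is $\Norm(\alpha\beta)$. It is \emph{squarefree} if $\alpha\beta$ is
squarefree in $R$. It is \emph{symmetric} if
$\{\bar\alpha R,\bar\beta R\}=\{\alpha R,\beta R\}$.
\end{definition}

We first pass from pairs to fields.

\begin{proposition}\label{fields}
Let $(\alpha,\beta)$ be a squarefree pair and $L=K(\sqrt[3]{\alpha\beta^2})$.
\begin{enumerate}
\item The field $L$ determines the set $\{\alpha R,\beta R\}$. Thus at most
$2\cdot6^2=72$ squarefree pairs give the same field.
\item If the pair is not symmetric, then $\Gal(L/\Q)=G$ and
$|d_L|\le3^9\,\Norm(\alpha\beta)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=\alpha\beta^2=\theta^3$ with $\theta\in L$.

(1) As usual in Kummer theory, $L$ determines $\gamma$ up to inversion and
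multiplication by cubes in $K^\times$. Indeed, this is clear if $L=K$. Otherwise
$L/K$ is cyclic of degree $3$, and $K\theta$ and $K\theta^{-1}$ are the two
eigenspaces other than $K$ of a generator of its Galois group. Now the primes
dividing $\alpha$ are those at which $\gamma$ has valuation $1$ modulo $3$, and the
primes dividing $\beta$ are those at which it has valuation $2$ modulo $3$.
Multiplication by a cube preserves these two sets, and inversion interchanges them.

(2) The complex conjugate field $\bar L$ belongs to the pair
$(\bar\alpha,\bar\beta)$, so $\bar L\ne L$ by (1). In particular $L\ne K$ and
$\gamma\notin\Q$, so that $L=\Q(\theta)$ has degree $6$. The conjugates of $\theta$ are
$$\theta_j=\zeta^j\theta,\qquad\theta_{j+3}=\overline{\theta_j}\qquad(j=1,2,3),$$
and they generate $L\bar L$. Since $L$ and $\bar L$ are distinct cyclic cubic
extensions of $K$, the Galois group of $L\bar L/K$ is
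$\langle(1\,2\,3),(4\,5\,6)\rangle$. Complex conjugation is nontrivial on $K$ and
acts as $(1\,4)(2\,5)(3\,6)$. Therefore $\Gal(L/\Q)=G$.

Put $\eta=\theta^2/\beta$. Then $\eta^3=\alpha^2\beta$, so $1,\theta,\eta$ is a
$K$-basis of $L$ consisting of algebraic integers. The elements $\theta$, $\eta$,
$\theta^2=\beta\eta$ and $\eta^2=\alpha\theta$ have trace $0$ over $K$, and
$\theta\eta=\alpha\beta$. Hence $d_{L/K}$ divides
$$\det\begin{pmatrix}3&0&0\\0&0&3\alpha\beta\\0&3\alpha\beta&0\end{pmatrix}
=-27(\alpha\beta)^2,$$
and $|d_L|=|d_K|^3\,\Norm(d_{L/K})\le3^9\,\Norm(\alpha\beta)^2$.
\end{proof}

It remains to count pairs.

\begin{proposition}\label{count}
Among the pairs of norm at most $t$, only $O(t)$ are symmetric, while at least
$t\log t$ are squarefree once $t$ is large enough.
\end{proposition}

\begin{proof}
Throughout, $t\ge1$ and the implied constants are absolute. The lattice
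$R\subset\C$ has covolume $\sqrt3/2$. By comparing areas, the number of nonzero
elements of $R$ in the disc $|z|\le\sqrt t$ is
$$A(t)=\kappa t+O(\sqrt t),\qquad\kappa=2\pi/\sqrt3.$$

In a symmetric pair, either $\beta$ is a unit times $\bar\alpha$, or each of
$\alpha,\beta$ lies on one of the six lines $\bar z=uz$ with $u\in R^\times$.
Distinct points of $R$ have distance at least $1$, so each line contains at most
$2\sqrt t$ nonzero points of $R$ in the disc. This leaves at most
$6A(t)+(12\sqrt t)^2=O(t)$ symmetric pairs of norm at most $t$.

Let $D(t)$ be the number of all pairs of norm at most $t$. In the following sums,
$\beta\in R$ runs over the elements with $0<\Norm(\beta)\le t$. Partial summation
gives $\sum\Norm(\beta)^{-1}=\kappa\log t+O(1)$ and
$\sum\Norm(\beta)^{-1/2}=O(\sqrt t)$, whence
$$D(t)=\sum A\bigl(t/\Norm(\beta)\bigr)=\kappa^2\,t\log t+O(t).$$
As there are no pairs of norm less than $1$, it follows that
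$D(t/m)\le m^{-1}(\kappa^2\,t\log t+O(t))$ uniformly for $m\ge1$.

A pair which is not squarefree has one of the three forms
$$(\varpi^2\alpha',\beta'),\qquad(\varpi\alpha',\varpi\beta'),\qquad
(\alpha',\varpi^2\beta'),$$
where $\varpi$ belongs to a fixed set of representatives of the primes of $R$
modulo units. So the number of squarefree pairs of norm at most $t$ is at least
$$D(t)-3\sum_\varpi D\bigl(t/\Norm(\varpi)^2\bigr)\ \ge\
\Bigl(1-3\sum_\varpi\Norm(\varpi)^{-2}\Bigr)\kappa^2\,t\log t-O(t).$$
There is one prime of norm $3$ and one of norm $4$. The other primes have norms
$6j+1$ with $j\ge1$, and each norm occurs at most twice. Thus
$$\sum_\varpi\Norm(\varpi)^{-2}\le\frac19+\frac1{16}+\frac{2}{36}\sum_{j\ge1}\frac1{j^2}
<\frac19+\frac1{16}+\frac19=\frac{41}{144}.$$
The coefficient of $t\log t$ therefore exceeds $\frac7{48}\kappa^2=\frac{7\pi^2}{36}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
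Take $t=(x/3^9)^{1/2}$. By Proposition \ref{fields}, every squarefree pair of norm
at most $t$ which is not symmetric gives a field $L\supset K$ counted by
$Z(\Q,G;x)$, and each field occurs at most $72$ times. For large $x$,
Proposition \ref{count} now yields
\[
Z(\Q,G;x)\ \ge\ \frac{t\log t-O(t)}{72}
\ =\ \frac{x^{1/2}\log x}{144\cdot3^{9/2}}-O(x^{1/2}).\qedhere
\]
\end{proof}

We add that nothing is lost in the constant either. The bound in \cite{Kl} comes
from a comparison with $Z(K,C_3;x/27)$, and our propositions give this comparison
in the form
$$Z(\Q,G;x)\ \ge\ Z(K,C_3;x/27)-O(x^{1/2}).$$
To see this, let $L/K$ be a cyclic cubic extension with $\Norm(d_{L/K})\le x/27$,
that is, with $|d_L|\le x$. By Kummer theory, $L$ is generated over $K$ by a cube
root of a cubefree element of $R$, so it comes from a squarefree pair
$(\alpha,\beta)$. At a prime dividing $\alpha\beta$, the radicand has valuation
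$1$ or $2$. Such a prime is totally ramified in $L$, so its square divides
$d_{L/K}$. Hence the pair has norm at most $x^{1/2}$. Only $O(x^{1/2})$ such pairs
are symmetric, and all others give the group $G$.

We have not treated the further remarks in \cite{Kl} on fields not containing $K$,
on other groups and on function fields. For corrections of the exponent $b(k,G)$ in
Conjecture \ref{con}, see T\"urkelli \cite{Tu} and Wang \cite{Wa}. For versions
which instead remove a thin set of fields, see Darda and Yasuda \cite{DY} and
Loughran and Santens \cite{LS}.

\end{document}
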